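\documentclass[12pt,a4paper]{article}
\usepackage[width=17cm,height=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Quest}[Thm]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\nd}{nd}

\title{\bf Exponential Equations on Commutative Algebraic Groups\\
and the Weierstrass Zeta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Brownawell--Masser existence theorem for exponential equations to
all commutative algebraic groups without additive quotient. In particular, every
system $\zeta(z_j)=R_j(z,\wp(z),\wp'(z))$, $1\leqslant j\leqslant n$, with rational
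right-hand sides has a Zariski dense set of solutions. The main step is a formula
for the dimension of the asymptotic cone of any subvariety of an anti-affine vector
extension of an abelian variety.
\end{abstract}

\section{Introduction}

Two decades ago, Zilber \cite{Zilber} predicted that a system of polynomial
equations in $z_1,\dots,z_n$ and $e^{z_1},\dots,e^{z_n}$ has complex solutions as
soon as it passes certain tests of dimension and nondegeneracy. This is now called
the {\em Exponential-Algebraic Closedness conjecture}. A basic theorem in its
favour, due to Brownawell and Masser \cite{BM} (see also \cite{DFT}), treats the
systems which impose no algebraic relation on $z_1,\dots,z_n$. For example,
$e^{z_j}=R_j(z_1,\dots,z_n)$, $1\leqslant j\leqslant n$, is solvable for any
nonzero rational functions $R_j$.

Bays and Kirby \cite{BK} extended the conjecture to other algebraic groups, so as
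to include the Weierstrass function $\wp$. Aslanyan, Kirby and Mantova \cite{AKM}
proved the analogue of the Brownawell--Masser theorem for abelian and split
semiabelian varieties. Gallinaro \cite{Gal1,Gal2} settled, for tori and abelian
varieties, the case of products with a linear space.

None of these existence theorems reaches the Weierstrass function $\zeta$, which
belongs to a group with a {\em unipotent part}. By contrast, functional
transcendence is well developed for such groups, see \cite{Ax} and the recent work
\cite{PT}. In this paper we answer the following question.

\begin{Quest}\label{question}
Is there a Brownawell--Masser theorem for groups with a unipotent part? In
particular, is every system $\zeta(z_j)=R_j(z,\wp(z),\wp'(z))$,
$1\leqslant j\leqslant n$, solvable?
\end{Quest}

Let $G$ be a connected commutative algebraic group over $\CC$, with Lie algebra
$\fg$. Let $U$ be its largest vector subgroup, which we identify with a subspace
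of $\fg$. Put $u(G):=\dim U$ and $\fs:=\fg/U$. Fix any linear section
$\sigma:\fs\to\fg$, and set
\[
\E:=\exp_G\circ\,\sigma:\ \fs\longrightarrow G.
\]
If $U=0$, this is the exponential map. If $G$ is the universal vector extension of
an elliptic curve, a suitable $\sigma$ gives $\E=(\wp,\wp',\zeta)$.

\begin{Thm}\label{thm-main}
Assume that $G$ has no quotient isomorphic to $\mathbb{G}_a$. Let
$V\subset\fs\times G$ be an irreducible subvariety such that
\begin{equation}\label{hyp}
\dim(V/K)\geqslant\dim\fs+u(G/K)
\end{equation}
for every connected algebraic subgroup $K\subset G$, where $V/K$ is the image of
$V$ in $\fs\times G/K$. Then the points of $V$ of the form $(z,\E(z))$ are Zariski
dense in $V$.
\end{Thm}

For $K=G$, condition \eqref{hyp} says that $V$ dominates $\fs$. When $U=0$ it says
nothing more, and we recover the theorems of \cite{BM,AKM}. For $K=0$ it says that
there are no more equations than unknowns. The other subgroups cannot be ignored.
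If $G=G_1\times G_2$ is a product of two universal extensions of elliptic curves,
then $V=\CC^2\times\{a\}\times G_2$ satisfies \eqref{hyp} for $K=0$ and $K=G$, but
misses the graph of $\E$ for almost all $a\in G_1$.

The second part of Question~\ref{question} needs no hypothesis at all.

\begin{Cor}\label{cor-zeta}
Let $A_1,\dots,A_n$ be elliptic curves with Weierstrass functions $\wp_j,\zeta_j$,
and let $N\geqslant n$. Let $R_1,\dots,R_N$ be rational functions on
$\CC^N\times A_1\times\dots\times A_n$, with $R_k\not\equiv0$ for $k>n$. Write
$P(z):=\big(\wp_j(z_j),\wp_j'(z_j)\big)_{j\leqslant n}$. Then the solutions of
\[
\zeta_j(z_j)=R_j\big(z,P(z)\big)\quad(1\leqslant j\leqslant n),\qquad
e^{z_k}=R_k\big(z,P(z)\big)\quad(n<k\leqslant N)
\]
are Zariski dense in $\CC^N$.
\end{Cor}

For equations in $\wp,\wp',\zeta$ in which $z$ does not occur explicitly, our
condition is optimal.

\begin{Cor}\label{cor-iff}
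Let $G_1$ be the universal vector extension of an elliptic curve without complex
multiplication, let $\E:\CC^n\to G_1^n$ be given by $(\wp,\wp',\zeta)$ in each
coordinate, and let $W\subset G_1^n$ be an irreducible subvariety. If
\[
\dim M(W)\geqslant\operatorname{rank}M\quad
\text{for every integer matrix $M$ with $n$ columns},
\]
then every translate of $\E(\CC^n)$ meets $W$ in a Zariski dense subset. Otherwise
almost every translate of $\E(\CC^n)$ misses $W$.
\end{Cor}

We now explain what the unipotent part changes. In \cite{BM,AKM} one looks for a
solution near a large period, where the logarithm of an algebraic function is
negligible. In the direction of $U$, the logarithm of an algebraic function is that
function itself, and it is not negligible. Moreover, away from its poles,
$\zeta(z)$ stays within bounded distance of a function $az+b\ol z$ with
$b\neq0$. So we first have to solve a system of {\em real} equations.

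Suppose that $G$ contains no torus. Dividing by the maximal compact subgroup gives
a proper real analytic homomorphism $\rho:G\to U$. It plays the role of
$\log|\cdot|$, and $\rho(W)$ is the analogue of the amoeba of a subvariety $W$. The
{\em asymptotic cone} $C(W)\subset U$ is the set of all limits of sequences
$\epsilon_\nu\,\rho(w_\nu)$, where $w_\nu\in W$ and $\epsilon_\nu\to0$ in $\CC$.

\begin{Thm}\label{thm-cone}
Let $G$ be a vector extension of an abelian variety with no quotient
$\mathbb{G}_a$, and let $W\subset G$ be an irreducible subvariety. Then $C(W)$ is a
complex algebraic cone, and
\[
\dim C(W)=\min_K\,\big\{\dim(W/K)+u(K)\big\},
\]
where $K$ runs over the connected algebraic subgroups. Moreover, $\rho(W)=U$ if and
only if $\dim(W/K)\geqslant u(G/K)$ for all $K$.
\end{Thm}

The shape of this formula recalls that of Draisma, Rau and Yuen \cite{DRY} for the
dimension of an amoeba in a torus.

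We do not prove the full closedness conjecture for these groups. Varieties which do
not dominate $\fs$ are not treated, and when $z$ occurs explicitly, condition
\eqref{hyp} is not necessary for solvability.

Our proof combines a degeneration with the Hodge index theorem. Shrinking $U$ turns
a vector extension into a direct product; for the universal extension this is the
passage from connections to Higgs fields of Deligne and Simpson \cite{Simpson}. We
first use it to show that each fibre of $W$ at infinity forces certain directions
to be tangent to $C(W)$. We then show, by the argument of Zariski's lemma on fibres
of surfaces, that these fibres come from one subgroup of $G$. This gives
Theorem~\ref{thm-cone}. Finally we solve the equations near a large period, as in
\cite{BM,AKM}.

\medskip\noindent
{\bf Convention.} Subvarieties are closed, and $W/K$ means the closure of the
image. A {\em very general} point is one outside a countable union of proper
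subvarieties. By generic smoothness, for dominant maps $W\to W_1\to W_2$ of
irreducible varieties, the component of the fibre over $W_2$ through a general
point of $W$ has an image of dimension $\dim W_1-\dim W_2$ in $W_1$. We call this
the {\em fibre formula}.

\section{Preparations}

Until the end of Section~\ref{sec-cone}, the group $G$ is as in
Theorem~\ref{thm-cone}. We write $u=u(G)$, and $p:G\to A=\fa/\Lambda_A$ for the
quotient by $U$.

\subsection{Vector Extensions}\label{sec-ext}

After a splitting $\fg=\fa\oplus U$, the periods of $G$ form the graph over
$\Lambda_A$ of a real linear map $\fa\to U$. A change of splitting removes its
complex linear part. Hence, in coordinates $(x,y)\in\fa\oplus U$,
\[
G=(\fa\oplus U)\big/\{(\lambda,\theta\lambda):\lambda\in\Lambda_A\},
\qquad \rho(x,y)=y-\theta x,
\]
where $\theta:\fa\to U$ is {\em antilinear}.

Put $\ol U:=\PP(U\oplus\CC)=U\sqcup\PP(U)$. For $\epsilon\in\CC$, let
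$G_\epsilon\subset\ol G_\epsilon$ be the quotients of
$\fa\times U\subset\fa\times\ol U$ by the action
$(x,y)\mapsto(x+\lambda,y+\epsilon\theta\lambda)$ of $\Lambda_A$. These are the
bundles associated with the $U$-torsor $G\to A$ when $v\in U$ acts as translation
by $\epsilon v$. So the $\ol G_\epsilon$ form an algebraic $\PP^u$-bundle over
$\CC\times A$. We have $\ol G_0=A\times\ol U$, and we write $\ol G:=\ol G_1$. For
$\epsilon\neq0$, the map
\[
m_\epsilon:\ol G\to\ol G_\epsilon,\qquad (x,y)\mapsto(x,\epsilon y)
\]
is an isomorphism. The coordinates $(x,\,y-\epsilon\theta x)$ trivialize the family
smoothly, with fibre $A\times\ol U$. In this trivialization, $m_\epsilon(w)$ is the
point $(p(w),\epsilon\rho(w))$.

A nonzero linear form on $U$ vanishing on $\theta\fa$ would give a homomorphism of
$G$ onto $\CC$, meromorphic on $\ol G$ and therefore algebraic. Hence $\theta$ is
surjective. In particular
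\begin{equation}\label{u-bound}
u(G)\leqslant\dim A,
\end{equation}
and the periods span $\fg$ over $\CC$, because
$i(x,\theta x)-(ix,\theta(ix))=(0,2i\theta x)$.

For an abelian subvariety $B\subset A$ with Lie algebra $\fb$, let $G_B\subset G$
be the image of $\fb\oplus\theta\fb$. Its closure in $\ol G$ is a projective bundle
over $B$, so $G_B$ is an algebraic subgroup. It has no quotient $\mathbb{G}_a$, and
$u(G_B)=\dim\theta\fb$. There are only countably many such subgroups, and $G_A=G$.

The boundary $\ol G\setminus G$ is $A\times\PP(U)$. Denote by $\pi$ its projection
to $\PP(U)$ and by $H$ its divisor class. In our trivialization, $H$ is the
pull-back of the hyperplane class of $\ol U$; we use the same letter on each
$\ol G_\epsilon$. Let $\Theta$ be the pull-back of an ample rational class on $A$.
Then $H+\Theta$ is ample on $\ol G_0$, hence on $\ol G_\epsilon$ for small
$\epsilon$, hence on $\ol G$. Letting $\Theta\to0$ shows that $H$ is nef.

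\subsection{Numerical Dimension}

Let $X$ be a projective variety of dimension $d$ with an ample class $L$. The
{\em numerical dimension} $\nd(N)$ of a nef class $N$ is the largest $j$ with
$N^jL^{d-j}>0$. It is unchanged by birational pull-back. If $N_1,N_2$ are nef and
$N_2-N_1$ is effective or nef, then $\nd(N_1)\leqslant\nd(N_2)$.

Let $W\subset G$ be an irreducible subvariety, with closure $\ol W$ in $\ol G$.
By definition $C(W)$ is the affine cone over $\pi(\ol W\setminus W)$, or $\{0\}$ if
$W$ is compact. So it is algebraic. The restriction of $H$ to the boundary is the
pull-back by $\pi$ of the hyperplane class. Therefore
\begin{equation}\label{e-nd}
e(W):=\dim C(W)=\nd\big(H|_{\ol W}\big).
\end{equation}

The second part of the next lemma is a special case of the results of Hu and Xiao
\cite{HX}.

\begin{Lem}\label{lem-hodge}
Let $X$ be smooth and $d\geqslant2$.
\begin{enumerate}
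\item[(i)] Let $Q(\alpha,\beta):=\alpha\beta N_1\cdots N_{d-2}$ with all $N_i$ nef.
Suppose that $Q(N,N)=Q(N,\alpha)=0$ and $Q(N,\cdot)\neq0$. Then
$Q(\alpha,\alpha)\leqslant0$, and equality forces $Q(\alpha,\cdot)$ to be a
multiple of $Q(N,\cdot)$.
\item[(ii)] Let $N,M$ be nef, with $1\leqslant e:=\nd(N)<d$ and
$N^eML^{d-e-1}=0$. Then $\nd(N+M)=e$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) By the Hodge index theorem, $Q$ has at most one positive eigenvalue if the
$N_i$ are ample, and by continuity also if they are nef. Modulo its radical, $Q$
has the nonzero isotropic vector $N$, so it is Lorentzian. On $N^\perp$ it is then
negative semidefinite, with kernel spanned by $N$.

(ii) Put $P:=N+M$ and $c_j:=N^{e+1-j}P^jL^{d-e-1}\geqslant0$. We have $c_0=c_1=0$.
Suppose that $c_{j-1}=c_j=0$, where $1\leqslant j\leqslant e$. Apply (i) to the
form $Q$ defined by $N^{e-j}P^{j-1}L^{d-e-1}$, for which
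$Q(N,L)\geqslant N^eL^{d-e}>0$. We get $c_{j+1}=Q(P,P)\leqslant0$. By induction
$c_{e+1}=0$.
\end{proof}

\subsection{Limits of Translates}

\begin{Lem}\label{lem-limit}
Let $W\subset G$ be an irreducible subvariety, and let $a_\nu\in U$.
\begin{enumerate}
\item[(i)] Let $0\neq\epsilon_\nu\to0$. After passing to a subsequence, there is an
algebraic subset of $U$ of dimension at most $e(W)$ which contains all cluster
points of all sequences $\epsilon_\nu(\rho(w_\nu)-a_\nu)$ with $w_\nu\in W$.
\item[(ii)] After passing to a subsequence, there is an algebraic subset
$W_\infty\subset G$ which contains all cluster points of all sequences
$w_\nu-a_\nu$ with $w_\nu\in W$, and such that $e(W_1)\leqslant e(W)$ for every
irreducible subvariety $W_1\subset W_\infty$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $d=\dim W$ and $e=e(W)$. In case (ii) put $\epsilon_\nu=1$. The cycles
$m_{\epsilon_\nu}(\ol W-a_\nu)$ all have the same homology class, and they lie in a
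compact part of a K\"ahler manifold. So their volumes are bounded. By Bishop's
theorem (see \cite{Chirka}), a subsequence converges, as currents and as sets, to
an effective $d$-cycle of the same class in $\ol G_0$, respectively in $\ol G$.
This cycle is algebraic by Chow's theorem. If $e<d$, its intersection number with
$H^{e+1}(H+\Theta)^{d-e-1}$ is zero. Hence $\nd(H)\leqslant e$ on each of its
components, and this is trivial if $e=d$.

In case (i), it follows that each component has an image of dimension at most $e$
in $\ol U$. The cluster points in question lie in these images, since $A$ is
compact. In case (ii), we use \eqref{e-nd} and the fact that asymptotic cones
increase with the variety.
\end{proof}

\begin{Lem}\label{lem-inv}
Let $W\subset G$ be an irreducible subvariety, invariant under a subspace
$U'\subset U$ with $\dim U'\geqslant e(W)$. Then $\rho$ is constant modulo $U'$ on
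$W$.
\end{Lem}

\begin{proof}
If $\rho$ were unbounded modulo $U'$, the cone $C(W)$ would contain $c+U'$ for some
$c\notin U'$, and hence $\CC c+U'$. This contradicts $\dim U'\geqslant e(W)$. So
the coordinates of $\rho=y-\theta x$ modulo $U'$ are bounded pluriharmonic
functions. They extend to a smooth projective model of $W$, so they are constant.
\end{proof}

\section{Construction of Solutions}

\subsection{Fibres at Infinity}

Let $W\subset G$ be an irreducible subvariety of dimension $d$, with
$1\leqslant e:=e(W)<d$. Take a resolution $X\to\ol W$, and keep the letters
$p,\pi,H$ for their pull-backs to $X$. Let $D\subset X$ be a component of the
boundary divisor such that $Z:=\pi(D)$ has the largest possible dimension $e-1$.

\begin{Lem}\label{lem-tangent}
Let $o$ be a general point of $D$, and let $F$ be the fibre of $D\to Z$ through
$o$. Let $U'\subset U$ be the tangent space of the cone over $Z$ along the line
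$\pi(o)$. Then
\[
\theta\big(dp\,(T_oF)\big)\subset U'.
\]
\end{Lem}

\begin{proof}
We may assume that the reduced boundary is smooth at $o$, that $Z$ is smooth at
$\pi(o)$, and that $D\to Z$ is a submersion at $o$. Split $U=U'\oplus U''$, and
write $y=(y',y'')$ with $y'=(y_1,\dots,y_e)$, in such a way that $\pi(o)$ is the
$y_1$-axis. Choose a holomorphic branch of $x$ near $o$. Then $1/y_1$ is
holomorphic near $o$ and vanishes exactly on $D$. So there are local coordinates
$(t,s,\xi)\in\CC\times\CC^{e-1}\times\CC^{d-e}$ centred at $o$, and an integer
$m\geqslant1$, with
\[
y_1=t^{-m},\qquad (y_2,\dots,y_e)=t^{-m}s,\qquad y''=t^{-m}f(t,s,\xi).
\]
Here $F=\{t=s=0\}$ and $f$ is holomorphic. By the choice of $U'$ we have
$f(0,s,\xi)=O(|s|^2)$. Consequently $f$, $\partial_sf$ and $t\partial_tf$ are all
$O(|t|+|s|)$.

Fix a small $r>0$. For large real $R$, for $v\in U'$ with $|v|/R$ small, and for
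$|\xi|\leqslant r$, let $w_R(v,\xi)\in W$ be the point of this chart with
coordinate $\xi$, with $y'=(R,0,\dots,0)+v$, and with $t$ the principal value of
$y_1^{-1/m}$. Denote its coordinate $y''$ by $f_R(v,\xi)$. The preceding estimates
give
\begin{equation}\label{flat}
f_R(0,\xi)=O(R^{1-1/m}),\qquad
\partial_vf_R(v,\xi)=O\big(R^{-1/m}+|v|/R\big).
\end{equation}
Put
\[
a_R:=\big((R,0,\dots,0),f_R(0,0)\big)\in U,\qquad
M_R:=\max_{|\xi|\leqslant r}|f_R(0,\xi)-f_R(0,0)|=o(R).
\]

We claim that $M_R$ stays bounded as $R\to\infty$. Otherwise take a sequence along
which $M_R\to\infty$ and Lemma~\ref{lem-limit}(i) holds with $\epsilon=1/M_R$.
Since $x$ is bounded on the chart, \eqref{flat} shows that for each fixed
$v\in U'$, uniformly in $\xi$,
\[
\frac{\rho\big(w_R(M_Rv,\xi)\big)-a_R}{M_R}
=\Big(v,\ \frac{f_R(0,\xi)-f_R(0,0)}{M_R}\Big)+o(1).
\]
As $\xi$ varies, the norm of the second entry takes every value in $[0,1]$. So for
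each $\tau\in[0,1]$ there is $c_\tau\in U''$ of norm $\tau$ such that $c_\tau+U'$
consists of cluster points. An algebraic set of dimension at most $e$ cannot
contain infinitely many parallel $e$-planes. This proves the claim.

By Montel's theorem, $f_R(0,\xi)-f_R(0,0)$ converges along a sequence to a
holomorphic map $g(\xi)$ on $|\xi|<r$. By \eqref{flat}, the points
$w_R(v,\xi)-a_R$ then converge to the points of $G$ with coordinates
\[
x=x(0,0,\xi),\qquad y=(v,g(\xi))\qquad(v\in U',\ |\xi|<r).
\]
Let $W_1$ be the Zariski closure of this set. It is irreducible, since the set is
the holomorphic image of a connected manifold, and it is invariant under $U'$.
Lemma~\ref{lem-limit}(ii) gives $e(W_1)\leqslant e=\dim U'$. By
Lemma~\ref{lem-inv}, the map $g(\xi)-\theta x(0,0,\xi)$ is constant modulo $U'$.
Its first term is holomorphic and its second term is antiholomorphic. Hence
$\theta x(0,0,\xi)$ is constant modulo $U'$.
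\end{proof}

\subsection{Dimension of the Asymptotic Cone}\label{sec-cone}

\begin{Lem}\label{lem-key}
For every irreducible subvariety $W\subset G$ there is an abelian subvariety
$B\subset A$ with
\[
e(W)\geqslant\dim(W/G_B)+u(G_B).
\]
\end{Lem}

\begin{proof}
We argue by induction on $\dim A$. Put $d=\dim W$ and $e=e(W)$. If $e=d$ take
$B=0$, and if $e=u$ take $B=A$. If $e=0$, then $\rho$ is constant on $W$ by
Lemma~\ref{lem-inv}, so $\theta x$ is locally constant on $W$. The abelian
subvariety $B$ generated by $p(W)-p(W)$ then has $\theta\fb=0$, and $W$ lies in a
coset of $G_B$. So we may assume that $1\leqslant e<\min(d,u)$.

\medskip\noindent
{\bf Step 1: A proper subgroup.} On a resolution $X$ of $\ol W$, write the
pulled-back boundary divisor as $H=\sum m_iD_i$. Choose $Z$ of dimension $e-1$
among the varieties $\pi(D_i)$, and put
\[
I:=\{i:\pi(D_i)=Z\},\qquad H_Z:=\sum_{i\in I}m_iD_i.
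\]
Fix one general point of $Z$. For $i\in I$, let $F_i$ be the fibre of $D_i\to Z$
over it, which has pure dimension $d-e$. Let $U'$ be the corresponding tangent
space of the cone over $Z$.

Let $B\subset A$ be the abelian subvariety generated by the sets $p(F)-p(F)$, where
$F$ runs over the irreducible components of the $F_i$. Its Lie algebra is spanned
by the spaces $dp(T_oF)$ at general points $o$. Lemma~\ref{lem-tangent} gives
$\theta\fb\subset U'$. Since $\dim U'=e<u$ and $\theta$ is surjective, we have
$B\neq A$.

\medskip\noindent
{\bf Step 2: From one fibre to the whole boundary.} Let $\Theta'$ be the pull-back
to $X$ of an ample class on $A/B$. Let $L$ be ample on $X$, and put
\[
Q(\alpha,\beta):=\alpha\,\beta\,H^{e-1}L^{d-e-1}.
\]
On the boundary, $H$ is pulled back by $\pi$. Since $\dim\pi(D_i)\leqslant e-1$,
we have $Q(H,D_i)=0$ for all $i$. For $i\in I$ and $j\notin I$, the set
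$\pi(D_i\cap D_j)$ is a proper closed subset of $Z$, whence $Q(D_i,D_j)=0$.
Therefore
\[
Q(H,H)=Q(H,H_Z)=Q(H_Z,H_Z)=0.
\]
Furthermore, for every divisor class $\beta$,
\[
Q(H_Z,\beta)=\deg Z\cdot\sum_{i\in I}m_i\,\big(F_i\cdot\beta\cdot L^{d-e-1}\big).
\]
So $Q(H,L)\geqslant Q(H_Z,L)>0$, and $Q(H_Z,\Theta')=0$ by the choice of $B$.
By Lemma~\ref{lem-hodge}(i), $Q(H_Z,\cdot)$ is a nonzero multiple of $Q(H,\cdot)$.
Thus $H^e\Theta'L^{d-e-1}=0$, and Lemma~\ref{lem-hodge}(ii) yields
\[
\nd(H+\Theta')=e.
\]

\noindent
{\bf Step 3: Induction.} Put $G':=G/G_B$ and $d':=\dim(W/G_B)$. Blow up $X$
further, so that $X\to\ol{G'}$ becomes a morphism, and let $H'$ be the pull-back of
the boundary divisor of $\ol{G'}$. Locally, $H$ is the polar divisor of the vector
$y$, and $H'$ is the polar divisor of $y$ modulo $\theta\fb$. So $H-H'$ is
effective. The class $M:=H'+\Theta'$ comes from an ample class on $\ol{G'}$, and
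\[
\nd(H+M)\leqslant\nd(2H+2\Theta')=e.
\]
Let $W_0$ be the component of the fibre of $W\to W/G_B$ through a very general
point, and put $e_0:=e(W_0)$. The class $M^{d'}$ is a positive multiple of the
class of a general fibre. By \eqref{e-nd} we get
$H^{e_0}M^{d'}L^{d-d'-e_0}>0$, where $L$ is now ample on the new $X$. Hence
\[
e\geqslant d'+e_0.
\]
A translate of $W_0$ lies in $G_B$ and has the same asymptotic cone. By induction
there is an abelian subvariety $B_1\subset B$ with
$e_0\geqslant\dim(W_0/G_{B_1})+u(G_{B_1})$. The point was very general and there
are only countably many $B_1$, so the fibre formula gives
$\dim(W_0/G_{B_1})=\dim(W/G_{B_1})-d'$. Thus $B_1$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cone}]
For any $K$, the projection $U\to U/(U\cap K)$ maps $C(W)$ into $C(W/K)$, which has
dimension at most $\dim(W/K)$. So $e(W)\leqslant\dim(W/K)+u(K)$.
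Lemma~\ref{lem-key} gives equality for some $K=G_B$. Since $u(G/K)=u-u(K)$, it
remains to see that $\rho(W)=U$ if and only if $e(W)=u$.

If $\rho(W)=U$, then $C(W)=U$. Conversely, suppose that $\rho(W)$ misses a point of
$U$. The continuous extension $\rho:\ol W\to\ol U$ misses it too, because it sends
the boundary into $\PP(U)$. The class $H^u$ is the pull-back of the class of that
point, so it vanishes on $\ol W$. By \eqref{e-nd}, $e(W)<u$.
\end{proof}

Note that only the countably many subgroups $G_B$ need to be tested in
Theorem~\ref{thm-cone}.

\subsection{A Chart at Infinity}

From now on $G$ and $V$ are as in Theorem~\ref{thm-main}, and $V^\circ\subset V$ is
a nonempty smooth Zariski open subset.

\begin{Lem}\label{lem-chart}
There is a nonempty Zariski open set $\Omega\subset\fs\times U$ with the following
property. For each $q_0\in\Omega$ there is a closed ball $\mathbb{B}$ centred at
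$q_0$, and for all small $\epsilon>0$ there are continuous maps
$b_\epsilon:\mathbb{B}\to\fg$ with $\sup|b_\epsilon|=O(\log(1/\epsilon))$, such
that
\[
\Big(\frac{\hat z}{\epsilon},\
\exp_G\Big(\frac{\hat y}{\epsilon}+b_\epsilon(\hat z,\hat y)\Big)\Big)\in V^\circ,
\qquad\forall\,(\hat z,\hat y)\in\mathbb{B}.
\]
\end{Lem}

\begin{proof}
Let $T$ be the maximal torus of $G$. The group $G^\flat:=G/T$ is an extension of an
abelian variety $A$ by $U$, with no quotient $\mathbb{G}_a$. We use the notation of
Section~\ref{sec-ext} for it. Put $V^\flat:=V/T$, and write $w^\flat$ for the image
of $w\in G$ in $G^\flat$.

By \eqref{hyp}, $V^\flat$ dominates $\fs$. Let $W\subset G^\flat$ be the component
of the fibre of $V^\flat\to\fs$ through a very general point. The fibre formula and
\eqref{hyp} give $\dim(W/G^\flat_B)\geqslant u(G^\flat/G^\flat_B)$ for all $B$. So
$\rho(W)=U$ by Theorem~\ref{thm-cone}. Thus
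\begin{equation}\label{onto}
\rho(V^\flat_z)=U\quad\text{for all $z$ in a subset of $\fs$ which is dense in the
Euclidean topology.}
\end{equation}

Let $\mathscr V\subset\fs\times\bigcup_{\epsilon\in\CC}G^\flat_\epsilon$ be the
Zariski closure of the image of
\[
\Phi:\CC^*\times V^\circ\ni(\epsilon,z,w)\longmapsto
\big(\epsilon z,\ m_\epsilon(w^\flat)\big).
\]
It contains $(\epsilon z,m_\epsilon(w))$ for all $(z,w)\in V^\flat$ and
$\epsilon\neq0$. We claim that its central fibre
$\mathscr V_0\subset\fs\times A\times U$ projects onto $\fs\times U$. Given
$(\hat z,\hat y)$, use \eqref{onto} to choose $\epsilon_\nu\to0$ and
$(z_\nu,w_\nu)\in V^\flat$ with $\epsilon_\nu z_\nu\to\hat z$ and
$\epsilon_\nu\rho(w_\nu)=\hat y$. A subsequence of $p(w_\nu)$ converges to some
$a\in A$, and then $(\hat z,a,\hat y)\in\mathscr V_0$.

By the theorems of Nagata and Hironaka, $\CC^*\times V^\circ$ is a dense open
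subset of a smooth variety $\mathscr X$ on which $\Phi$ extends to a proper
morphism $\mathscr X\to\mathscr V$. This morphism is surjective. So some component
$D$ of the divisor $\{\epsilon=0\}\subset\mathscr X$ dominates $\fs\times U$. At a
general point of $D$, the divisor $D$ is smooth, it is locally the whole complement
of $\CC^*\times V^\circ$, and $D\to\fs\times U$ is a submersion. The images of such
points cover a nonempty Zariski open set $\Omega$.

Let $o\in D$ be such a point over $q_0\in\Omega$. Near $o$, the extension of $\Phi$
has holomorphic components $\epsilon$, $\hat z\in\fs$ and
$(x,\hat y)\in\fa\oplus U$. There are local coordinates $(t,\hat z,\hat y,\xi)$ on
$\mathscr X$ with $\epsilon=t^m$. For $t\neq0$ they describe a point
$(z,w)\in V^\circ$ such that $z=\hat z/\epsilon$, and such that
$(x,\hat y/\epsilon)$ is a logarithm of $w^\flat$.

Split $\fg=\operatorname{Lie}T\oplus\fa\oplus U$, compatibly with the splitting for
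$G^\flat$. The exponential map then trivializes the $T$-bundle $G/U\to A$ near the
image of $o$. This trivialization differs from an algebraic one by holomorphic
units. So the $T$-coordinates of $w$ are meromorphic near $o$, with no zeros or
poles off $D$, and each is a power of $t$ times a unit. Therefore $w$ has a
logarithm of the form
\[
\hat y/\epsilon+c\log t+\alpha(t,\hat z,\hat y,\xi),
\]
with $c\in\operatorname{Lie}T$ and $\alpha$ holomorphic near $o$. It suffices to
put $t=\epsilon^{1/m}>0$ and $\xi=0$.
\end{proof}

\subsection{End of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We have to find one point $(z,\E(z))$ in $V^\circ$. Let $\Lambda:=\ker\exp_G$, a
lattice in its real span $\Lambda_{\mathbb R}$. The periods of $T$ span
$\operatorname{Lie}T$ over $\CC$, and those of $G^\flat$ span its Lie algebra by
Section~\ref{sec-ext}. So $\Lambda_{\mathbb R}$ spans $\fg$ over $\CC$, and is
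therefore Zariski dense in $\fg$. The map
\[
J:\fs\times U\to\fg,\qquad J(\hat z,\hat y):=\sigma(\hat z)-\hat y
\]
is a linear isomorphism. Hence we can choose $q_0\in\Omega$ with
$Jq_0\in\Lambda_{\mathbb R}$. Take $\mathbb{B}$ and $b_\epsilon$ from
Lemma~\ref{lem-chart}, and choose $\lambda_\epsilon\in\Lambda$ with
$|\epsilon\lambda_\epsilon-Jq_0|=O(\epsilon)$. As $\epsilon\to0$, the continuous
maps
\[
q\longmapsto J^{-1}\big(\epsilon\lambda_\epsilon+\epsilon\,b_\epsilon(q)\big)
\]
tend uniformly on $\mathbb{B}$ to the constant $q_0$. For small $\epsilon$ they
send $\mathbb{B}$ into itself, and Brouwer's theorem provides a fixed point
$q=(\hat z,\hat y)$. With $z:=\hat z/\epsilon$, the fixed point equation reads
\[
\sigma(z)=\hat y/\epsilon+b_\epsilon(q)+\lambda_\epsilon.
\]
By Lemma~\ref{lem-chart}, $(z,\E(z))\in V^\circ$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-zeta}]
The universal vector extension $G_j$ of $A_j$ is the quotient of $\CC^2$ by the
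vectors $(\omega,-\eta_j(\omega))$, where $\omega$ is a period and $\eta_j(\omega)$
the associated quasi-period. In coordinates $(z,v)$, its function field is
generated by $\wp_j(z)$, $\wp_j'(z)$ and $v+\zeta_j(z)$. By Legendre's relation its
periods span $\CC^2$. So $G:=G_1\times\dots\times G_n\times(\CC^*)^{N-n}$ has no
quotient $\mathbb{G}_a$. Take $\sigma(z)=(z,0)$ in each factor $G_j$.

The equations define a rational section of $\CC^N\times G\to\CC^N\times A$, where
$A=\prod A_j$. Let $V$ be the closure of its image. Let $K\subset G$ be a connected
algebraic subgroup, with image $B$ in $A$. Then $V/K$ dominates $\CC^N\times A/B$,
while $u(G/K)\leqslant\dim A/B$ by \eqref{u-bound}, applied to $G/(K+T)$. So
\eqref{hyp} holds, and Theorem~\ref{thm-main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-iff}]
In the absence of complex multiplication, the subgroups $G_B$ of $G=G_1^n$ are the
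identity components of the kernels of integer matrices $M$. For these,
$\dim(W/G_B)=\dim M(W)$ and $u(G/G_B)=\operatorname{rank}M$. The minimum in
Theorem~\ref{thm-cone} is attained at some $G_B$. So the stated inequalities give
$\dim(W/K)\geqslant u(G/K)$ for all $K$, and Theorem~\ref{thm-main} applies to
$\CC^n\times(W-a)$ for every $a\in G$.

Otherwise there is a matrix $M$ with $k$ independent rows and $\dim M(W)<k$. It
maps $W-\E(\CC^n)$ into $M(W)-\E(\CC^k)$. The latter is the holomorphic image of a
space of dimension less than $2k=\dim G_1^k$, so it has measure zero. Since
$M:G_1^n\to G_1^k$ is a submersion, $W-\E(\CC^n)$ has measure zero as well.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AKM} Aslanyan, V.; Kirby, J.; Mantova, V.:
{\em A geometric approach to some systems of exponential equations.}
Int. Math. Res. Not. IMRN (2023), no. 5, 4046--4081.

\bibitem{Ax} Ax, J.:
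{\em Some topics in differential algebraic geometry I: Analytic subgroups of
algebraic groups.} Amer. J. Math. 94 (1972), 1195--1204.

\bibitem{BK} Bays, M.; Kirby, J.:
{\em Pseudo-exponential maps, variants, and quasiminimality.}
Algebra Number Theory 12 (2018), 493--549.

\bibitem{BM} Brownawell, W.D.; Masser, D.W.:
{\em Zero estimates with moving targets.}
J. Lond. Math. Soc. (2) 95 (2017), 441--454.

\bibitem{Chirka} Chirka, E.M.:
{\em Complex analytic sets.} Kluwer, Dordrecht, 1989.

\bibitem{DFT} D'Aquino, P.; Fornasiero, A.; Terzo, G.:
{\em Generic solutions of equations with iterated exponentials.}
Trans. Amer. Math. Soc. 370 (2018), 1393--1407.

\bibitem{DRY} Draisma, J.; Rau, J.; Yuen, C.H.:
{\em The dimension of an amoeba.} Bull. Lond. Math. Soc. 52 (2020), 16--23.

\bibitem{Gal1} Gallinaro, F.:
{\em Exponential sums equations and tropical geometry.}
Selecta Math. (N.S.) 29 (2023).

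\bibitem{Gal2} Gallinaro, F.:
{\em Solving systems of equations of raising-to-powers type.} arXiv:2103.15675.

\bibitem{HX} Hu, J.; Xiao, J.:
{\em Hard Lefschetz properties, complete intersections and numerical dimensions.}
arXiv:2212.13548.

\bibitem{PT} Pila, J.; Tsimerman, J.:
{\em Ax--Schanuel and the rank one Riemann--Hilbert correspondence.}
arXiv:2610.09714.

\bibitem{Simpson} Simpson, C.:
{\em The Hodge filtration on nonabelian cohomology.}
Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997, 217--281.

\bibitem{Zilber} Zilber, B.:
{\em Pseudo-exponentiation on algebraically closed fields of characteristic zero.}
Ann. Pure Appl. Logic 132 (2005), 67--95.

\end{thebibliography}
\end{document}
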